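\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tri}{\operatorname{Tri}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathfrak{K}}

\begin{document}

\title[Surjective isometries between sets of tripotents]{Surjective isometries between sets of tripotents of JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cueto-Avellaneda, Enami, Hirota, Miura and Peralta proved that a surjective isometry between connected components of the unitary sets of two unital JB$^*$-algebras extends to a real linear isometry. We show that neither a unit nor a whole component is needed. Every surjective isometry between non-empty connected open subsets of the sets of tripotents of two arbitrary JB$^*$-triples extends uniquely to a surjective real linear isometry between the closed ideals they generate. It is enough to assume that the mapping is a local homeomorphism preserving lengths of paths. As consequences, we determine all surjective isometries between the sets of extreme points of the closed unit balls of two JB$^*$-triples, and we prove that every surjective isometry between the sets of all tripotents of two JBW$^*$-triples is the restriction of a surjective real linear isometry.
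\end{abstract}

\maketitle

\section{Introduction}

How small can a subset of an operator algebra be if its distances are still to determine the linear structure? O. Hatori and L. Moln\'ar discovered that the unitary group of a von Neumann algebra is large enough: surjective isometries between such groups are restrictions of real linear isometries \cite{HM}. For unital C$^*$-algebras this can fail, but Hatori showed that it remains true on each connected component \cite{H14}. M. Cueto-Avellaneda and A.M. Peralta carried the first result over to JBW$^*$-algebras \cite{CP}. Our point of departure is the theorem they obtained with Y. Enami, D. Hirota and T. Miura \cite{CEHMP}: if $M$ and $N$ are unital JB$^*$-algebras with unitary sets $\UU(M)$ and $\UU(N)$, every surjective isometry from a component of $\UU(M)$ onto a component of $\UU(N)$ extends to a real linear isometry of $M$ onto $N$.\smallskip

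Unitaries are a special kind of \emph{tripotent} in a JB$^*$-triple. The set $\Tri(E)$ of tripotents of a JB$^*$-triple $E$ includes the set $\Ext(E)$ of extreme points of the closed unit ball, and in a C$^*$-algebra it is the set of partial isometries. Many JB$^*$-triples, such as the spaces of non-square matrices, have no unitaries. For non-unitary tripotents, the closest result we know is Peralta's theorem that surjective isometries between the sets of \emph{minimal} tripotents of two atomic JBW$^*$-triples extend real linearly \cite{P}. The positive solution to Tingley's problem announced in \cite{O} requires an isometry defined on the whole unit sphere.\smallskip

Our main result, Theorem \ref{t main}, covers all tripotents in all JB$^*$-triples, and it is local in the sense of Mankiewicz's theorem \cite{Man}:\smallskip

\emph{Every surjective isometry between non-empty connected open subsets of $\Tri(E)$ and $\Tri(F)$ extends uniquely to a surjective real linear isometry between the closed ideals generated by these subsets.}\smallskip

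\noindent The theorem of \cite{CEHMP} is the case of two full components consisting of unitaries. In subsection \ref{ss ext} we draw two global conclusions.
\begin{enumerate}[$(a)$]
\item The surjective isometries $\Ext(E)\to\Ext(F)$ are exactly the bijections which agree on each component with a surjective real linear isometry $E\to F$. Thus the metric space $\Ext(E)$, if non-empty, determines the real Banach space $E$ (Theorem \ref{t extreme}).
\item If $E$ and $F$ are JBW$^*$-triples, every surjective isometry $\Tri(E)\to\Tri(F)$ extends to a surjective real linear isometry $E\to F$, although these sets are disconnected (Theorem \ref{t JBW}). This applies to the sets of partial isometries of two von Neumann algebras.
\end{enumerate}

The proofs in \cite{HM,H14,CP,CEHMP} depend on the point reflections $u\mapsto vu^*v$ and their Jordan counterparts. Point reflections also underlie Hatori's recent local extension theorems for bounded symmetric domains and JB-cones \cite{H26}, and the description by Y. Ren, W. Qian and W. Wu of the isometries of the projections in the Calkin algebra \cite{RQW}. For a general tripotent $v$ that formula does not even map tripotents to tripotents. We share with \cite{RQW} the classical plan of differentiating the isometry, extending its derivative, and applying a uniqueness theorem, but each step needs a different proof.\smallskip

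Section \ref{s comp} relates the components of $\Tri(E)$ to the ideals of $E$. In section \ref{s diff} we prove that isometries have Lipschitz derivatives and are locally determined by their value and derivative at one point (see \cite{MT} for the regularity of isometries of finite dimensional Finsler manifolds). Section \ref{s tang} studies the linear isometries of the tangent spaces, and section \ref{s main} contains the extension theorems.

\subsection{Definitions and background}\label{ss back}

General references are \cite{Chu,CR,HOS}. A \emph{JB$^*$-triple} is a complex Banach space $E$ with a continuous product $\{x,y,z\}=L(x,y)z$, symmetric and bilinear in $x,z$ and conjugate linear in $y$, such that $L(x,x)$ is hermitian with non-negative spectrum, $\|\{x,x,x\}\|=\|x\|^3$, and the \emph{Jordan identity}
$$L(a,b)\{x,y,z\}=\{L(a,b)x,y,z\}-\{x,L(b,a)y,z\}+\{x,y,L(a,b)z\}$$
holds. One has $\|\{x,y,z\}\|\le\|x\|\|y\|\|z\|$. We write
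$$Q(x)y=\{x,y,x\},\qquad \langle x,y\rangle=2\{x,x,y\}+\{x,y,x\},$$
so that $\langle x,\cdot\rangle$ is the derivative at $x$ of the cube mapping $z\mapsto\{z,z,z\}$. The operators $i\,\Id$, $iL(x,x)$ and $L(x,y)-L(y,x)$ are (bounded, complex linear) \emph{derivations} of the triple product, and the exponential of a derivation is an isometric automorphism. Let $\Inn(E)$ be the group generated by all $\exp(L(x,y)-L(y,x))$.\smallskip

A \emph{tripotent} is an element $e=\{e,e,e\}$. It gives the Peirce decomposition $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$ into the eigenspaces of $2L(e,e)$, with contractive projections $P_k(e)$. The \emph{Peirce rules} say that $\{E_j(e),E_k(e),E_l(e)\}\subseteq E_{j-k+l}(e)$, which is $\{0\}$ if $j-k+l\notin\{0,1,2\}$, and that $E_2(e)\perp E_0(e)$. Here $x\perp y$ means $L(x,y)=0$. This relation is symmetric and implies $\|x+y\|=\max\{\|x\|,\|y\|\}$. For tripotents, $p\le e$ means that $q=e-p$ is a tripotent orthogonal to $p$. The Peirce projections of $p$ and $q$ then commute, and
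$$E_1(e)=\big(E_1(p)\cap E_0(q)\big)\oplus\big(E_0(p)\cap E_1(q)\big).$$
A tripotent $e$ is \emph{minimal} if $E_2(e)=\mathbb Ce\ne\{0\}$, \emph{complete} if $E_0(e)=\{0\}$, and \emph{unitary} if $E_2(e)=E$. The set of complete tripotents is $\Ext(E)$. The space $E_2(e)$ is a JB$^*$-algebra with unit $e$, product $\{x,e,y\}$ and involution $Q(e)$. We denote its self-adjoint part by $A(e)$ and put $\Sigma(e)=\{\varphi\in E^*:\|\varphi\|=\varphi(e)=1\}$. We shall use the following known facts.

\begin{enumerate}[(F1)]
\item $\Sigma(e)$ consists of the states of $E_2(e)$ composed with $P_2(e)$. For $b,c\in E_1(e)$ we have $Q(e)\{b,c,e\}=\{c,b,e\}$, and $\{b,b,e\}$ is positive, and non-zero unless $b=0$. If $\|x\|\le1$ and $P_2(e)x=e$, then $P_1(e)x=0$ (see \cite[\S1]{FR85}). As $e$ is an extreme point of the unit ball of $E_2(e)$, it follows that
\begin{equation}\label{e orth}
\|e+x\|\le1\ \hbox{ and }\ \|e-x\|\le 1\quad\Longrightarrow\quad x\in E_0(e).
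\end{equation}

\item Surjective complex linear isometries between JB$^*$-triples are triple isomorphisms, and injective triple homomorphisms are isometric \cite{K,Chu}. Surjective real linear isometries preserve cubes \cite[Theorem 4.8]{IKR}, hence also tripotents and $\langle\cdot,\cdot\rangle$. A unital surjective linear isometry between JB-algebras is a Jordan isomorphism \cite[Theorem 4]{WY}.

\item A closed subspace $J$ with $\{E,E,J\}\subseteq J$ also satisfies $\{E,J,E\}\subseteq J$, that is, it is an \emph{ideal} \cite[Proposition 1.3]{BC}, and $E/J$ is a JB$^*$-triple. A \emph{JBW$^*$-triple} is a JB$^*$-triple with a predual; $E^{**}$ is an example. In a JBW$^*$-triple the product is separately weak$^*$ continuous, the tripotents span a norm dense subspace, every tripotent lies below a complete one, and every weak$^*$ closed ideal is an $\ell_\infty$-summand whose complement is its orthogonal annihilator \cite{Horn,Chu}.

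\item $E^{**}$ is the $\ell_\infty$-sum of a family of Cartan factors and an ideal without minimal tripotents. If $\pi_C$ denotes the projection onto the factor $C$, each extreme point $\varphi$ of the unit ball of $E^*$ satisfies $\varphi=\varphi\pi_C$ for some $C$. In particular $\|x\|=\sup_C\|\pi_Cx\|$ for $x\in E$ \cite{FR85,FR86}. A Cartan factor is a JBW$^*$-triple with no non-trivial weak$^*$ closed ideal, in which every tripotent is a weak$^*$ sum of orthogonal minimal tripotents. If some minimal tripotent is complete, the factor is a Hilbert space.

\item A projection $P$ on a real Banach space is an \emph{M-projection} if $\|x\|=\max\{\|Px\|,\|x-Px\|\}$ for all $x$. Any two M-projections commute, and their product is an M-projection \cite[Theorem I.1.10]{HWW}.
\end{enumerate}

\section{Connected components of the set of tripotents}\label{s comp}

It is well known that $\Tri(E)$ is a real analytic manifold (cf. \cite{CI}) whose tangent space at $e$ is
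$$\TT_e=\TT_e(E)=iA(e)\oplus E_1(e).$$
We give $\TT_e$ the norm of $E$. It is the range of the real linear projection $\Pi_e=P_1(e)+\frac12(P_2(e)-Q(e))$, which has norm at most $2$ and is a Lipschitz function of $e$. For $a\in\TT_e$ put
$$\tilde a=\tfrac12P_2(e)a+2P_1(e)a,\qquad \delta_a=L(\tilde a,e)-L(e,\tilde a),\qquad\theta_e(a)=\exp(\delta_a)e .$$
Then $\delta_ae=a$ and $\|\delta_a\|\le5\|a\|$, and
\begin{equation}\label{e deltab}
\delta_bb=2\{b,e,b\}-2\{b,b,e\}\qquad(b\in E_1(e)).
\end{equation}
Let $d(x,y)\in[\|x-y\|,\infty]$ be the infimum of the lengths of the paths joining $x$ and $y$ in $\Tri(E)$, and let $B(e,r)=\{x\in\Tri(E):d(x,e)<r\}$. We need estimates for the charts $\theta_e$ which do not depend on $e$.

\begin{lemma}\label{l chart}
There are absolute constants $\kappa,t_0>0$, with $\kappa t_0\le\frac14$, such that the following holds for $e\in\Tri(E)$ and $0<t\le t_0$.
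\begin{enumerate}[$(a)$]
\item If $a,b\in\TT_e$ have norm at most $t$, then both $\|\theta_e(a)-\theta_e(b)-(a-b)\|$ and $\big|d(\theta_e(a),\theta_e(b))-\|a-b\|\big|$ are at most $\kappa t\|a-b\|$.
\item Every tripotent $x$ with $\|x-e\|\le t/4$ equals $\theta_e(a)$ for some $a\in\TT_e$ with $\|a\|\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the exponential series, the derivative of $\theta_e$ at $a$ differs from the inclusion $\TT_e\to E$ by $O(\|a\|)$. Integration along the segment $[a,b]$ gives $(a)$.

By $(a)$, the mapping $a\mapsto a+\Pi_e(x-\theta_e(a))$ is a $\frac12$-contraction of the closed $t$-ball of $\TT_e$ into itself. Let $a$ be its fixed point and $z=x-\theta_e(a)$. Then $z\in\ker\Pi_e=A(e)\oplus E_0(e)$. Since $z$ is also the difference of the cubes of $x$ and $\theta_e(a)$, we have $z=\langle e,z\rangle+O(t\|z\|)$. But $\langle e,z\rangle-z=2P_2(e)z-P_0(e)z$ has norm at least $\|z\|$. So $z=0$ if $t_0$ is small enough.
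\end{proof}

Consequently $d$ induces the norm topology, and the orbits of $\Inn(E)$ in $\Tri(E)$ are open. Being path connected, they are the connected components. We write $\Tri_e(E)$ for the component of $e$. It contains $\lambda e$ whenever $|\lambda|=1$, so $0$ is the only isolated tripotent. The complete tripotents form a union of components, and so do the unitary ones.

\begin{lemma}\label{l subtriple}
Let $g$ be a tripotent in a JB$^*$-triple $Z$, and let $W_k\subseteq Z_k(g)$, $k=1,2$, be closed subtriples with $g\in W_2$, $\{W_1,W_1,g\}\subseteq W_2$ and $\{W_2,g,W_1\}\subseteq W_1$. Let $W_0\subseteq Z_0(g)$ be the closed span of $\{W_1,g,W_1\}$. Then $V=W_2\oplus W_1\oplus W_0$ is a closed subtriple of $Z$.
\end{lemma}

\begin{proof}
We first check that $L(a,g)$ and $L(g,a)$ preserve $V$ for $a\in V$. Both vanish if $a\in W_0$. For $L(a,g)$ with $a\in W_2\cup W_1$ the assertion follows from the hypotheses and $g\perp W_0$. If $a\in W_2$, the Jordan identity gives $0=[L(g,a),L(g,g)]=L(Q(g)a,g)-L(g,a)$, and $Q(g)a\in W_2$. If $a\in W_1$, then $L(g,a)$ annihilates $W_2$ and maps $W_1$ into $W_2$, while for $b,c\in W_1$
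$$L(g,a)\{b,g,c\}=\{\{g,a,b\},g,c\}-\tfrac12\{b,a,c\}+\{b,g,\{g,a,c\}\}\in W_1.$$

Thus the closed complex subspace $N=\{x\in V:\{x,V,V\}\cup\{V,x,V\}\subseteq V\}$ contains $g$. Any derivation preserving $V$ preserves $N$. This applies to the derivations $\delta_a$ formed at $g$, for $a\in V\cap\TT_g$. Hence $N$ contains $\delta_ag=a$, and so it contains $W_2$ and $W_1$. By \eqref{e deltab} and polarization it also contains $W_0$.
\end{proof}

Let $I(e)$ denote the norm closed ideal of $E$ generated by $e$.

\begin{lemma}\label{l ideal}
For every tripotent $e\in E$,
$$I(e)=E_2(e)\oplus E_1(e)\oplus\overline{\operatorname{span}}\,\{E_1(e),e,E_1(e)\}.$$
Moreover, $I(e)$ is the closed real linear span of any non-empty open subset of $\Tri_e(E)$, and also of the set $\TT_e\cup\{\langle a,e\rangle:a\in\TT_e\}$.
\end{lemma}

\begin{proof}
The closed real span $J$ of $\Tri_e(E)$ is a complex subspace invariant under $\Inn(E)$, hence under all $L(x,y)-L(y,x)$. Replacing $x$ by $ix$, we see that it is invariant under $L(x,y)$, so it is an ideal. As closed ideals are $\Inn(E)$-invariant, $J=I(e)$. Suppose that a continuous real functional $\omega$ vanishes on a neighbourhood of $u$ in $\Tri_e(E)$. For any derivations $\delta_1,\dots,\delta_n$, the analytic function $t\mapsto\omega(\exp(t\delta_1)\cdots\exp(t\delta_n)u)$ vanishes near $0$, hence at $1$. So $\omega(J)=\{0\}$, which proves the statement on open subsets.

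The right hand side of the displayed formula is contained in $I(e)$. It is a subtriple by Lemma \ref{l subtriple}, so it contains the neighbourhood $\theta_e(\TT_e)$ of $e$, and therefore $I(e)$. Finally, $\langle ih,e\rangle=\{h,e,h\}$ for $h\in A(e)$, and these squares span $A(e)$. For $b\in E_1(e)$ we have $\langle b,e\rangle\in\{b,e,b\}+A(e)$, and the real span of the elements $\{b,e,b\}$ is the complex span of $\{E_1(e),e,E_1(e)\}$.
\end{proof}

In particular $I(e)=E$ if $e$ is complete. The next result shows that $I(e)$ can be reconstructed without knowing $E_0(e)$.

\begin{proposition}\label{p algebraic}
Let $e\in E$ and $f\in F$ be tripotents, and let $\Phi:E_2(e)\to F_2(f)$ and $\Psi:E_1(e)\to F_1(f)$ be complex linear triple isomorphisms with $\Phi e=f$,
$$\Phi\{b,c,e\}=\{\Psi b,\Psi c,f\}\quad\hbox{and}\quad\Psi\{a,e,b\}=\{\Phi a,f,\Psi b\}$$
for $a\in E_2(e)$ and $b,c\in E_1(e)$. Then $\Phi\oplus\Psi$ extends to a triple isomorphism of $I(e)$ onto $I(f)$.
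\end{proposition}

\begin{proof}
Apply Lemma \ref{l subtriple} in $E\oplus_\infty F$ to $g=(e,f)$ and the graphs $W_2,W_1$ of $\Phi,\Psi$. We obtain a JB$^*$-triple $V$ which, by Lemma \ref{l ideal}, is the closed span of $\Tri_g(V)$. The kernel $N$ of either coordinate projection is an ideal of $V$, and $P_k(g)N\subseteq N\cap W_k=\{0\}$ for $k=1,2$. So $N\perp g$. Since $N$ is $\Inn(V)$-invariant, it is orthogonal to $\Tri_g(V)$, hence to $V$, and thus $N=\{0\}$. Both coordinate projections are therefore isometric on $V$. Their ranges are $I(e)$ and $I(f)$ by Lemma \ref{l ideal}, and $V$ is the graph of the required isomorphism.
\end{proof}

\section{Differentiability of isometries between sets of tripotents}\label{s diff}

In a small chart, the reflections of the model space are almost isometric. We exploit this through a quantitative form of the reflection proof of the Mazur--Ulam theorem \cite{V}. Midpoint estimates for bi-Lipschitz maps go back to J. Gevirtz \cite{G}.

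\begin{lemma}\label{l midpoint}
Let $h:U\to V$ be a bijection between subsets of real normed spaces such that $h$ and $h^{-1}$ are $(1+\varepsilon)$-Lipschitz, where $0<\varepsilon\le\frac12$. Let $x,y\in U$ and $\ell=\|x-y\|$. Suppose that $U$ contains the closed balls of radius $2\ell$ about $x,y$, and $V$ contains those about $h(x),h(y)$. Then
$$\Big\|h\Big(\frac{x+y}2\Big)-\frac{h(x)+h(y)}2\Big\|\le18\,\varepsilon\ell .$$
\end{lemma}

\begin{proof}
Put $\lambda=1+\varepsilon$, $m=\frac12(x+y)$, $\rho(z)=x+y-z$, $\rho'(w)=h(x)+h(y)-w$ and $\sigma=h^{-1}\rho'h$. On its domain $\sigma$ is a $\lambda^2$-Lipschitz involution, and both $\rho$ and $\sigma$ interchange $x$ and $y$. Choose $N=2^n$ with $\frac1{4\varepsilon}<N\le\frac1{2\varepsilon}$, so that $\lambda^{2N}<3$. By induction, for $0\le k\le N$ the points $z_k=(\sigma\rho)^km$ and $z_{-k}=(\rho\sigma)^km=\rho z_k$ are defined and lie within $\lambda^{2k}\ell/2\le3\ell/2$ of $\{x,y\}$. If $2k\le N$, then $(\rho\sigma)^k$ maps $z_{2k},z_0$ to $z_k,z_{-k}$, whence
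$$2\|z_k-m\|=\|z_k-z_{-k}\|\le\lambda^{2k}\|z_{2k}-m\|.$$
Using this for $k=1,2,4,\dots,N/2$ we get $N\|\sigma m-m\|\le3\|z_N-m\|\le6\ell$. Therefore
$\|h(x)+h(y)-2h(m)\|=\|h(\sigma m)-h(m)\|\le6\lambda\ell/N\le36\varepsilon\ell$.
\end{proof}

\begin{proposition}\label{p diff}
Let $e\in\Tri(E)$, $f\in\Tri(F)$, and let $\Delta:B(e,r)\to B(f,r)$ be a bijection preserving $d$ with $\Delta(e)=f$. For each $x\in B(e,r/2)$ there is a unique surjective real linear isometry $\Lambda_x:\TT_x\to\TT_{\Delta(x)}$ such that the operators $\Delta'(x)=\Lambda_x\Pi_x:E\to F$ satisfy
\begin{align}
\|\Delta(y)-\Delta(x)-\Delta'(x)(y-x)\|&\le\kappa_r\|y-x\|^2,\label{e taylor}\\
\|\Delta'(y)-\Delta'(x)\|&\le\kappa_r\|y-x\|\label{e lip}
\end{align}
for $x,y\in B(e,r/2)$. The constant $\kappa_r$ depends only on $r$.
\end{proposition}

\begin{proof}
All constants and smallness conditions below depend only on $r$. It suffices to prove the estimates when $\|y-x\|$ is small. Uniqueness is clear from \eqref{e taylor} and Lemma \ref{l chart}.

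The mapping $\Delta$ takes $B(x,r/2)$ onto $B(\Delta(x),r/2)$. By Lemma \ref{l chart}, $h=\theta_{\Delta(x)}^{-1}\Delta\theta_x$ and its local inverse are defined on balls about $0$, fix $0$, and are $(1+O(t))$-Lipschitz on the balls of radius $t$. For small $t$, the image under $h$ of the $20t$-ball contains the $10t$-ball. Lemma \ref{l midpoint} now gives
\begin{equation}\label{e mid}
h\big(\tfrac{a+b}2\big)-\tfrac12\big(h(a)+h(b)\big)=O(t^2)\qquad(\|a\|,\|b\|\le t).
\end{equation}
In particular $2h(a/2)-h(a)=O(\|a\|^2)$. Hence $\Lambda_xa=\lim_n2^nh(2^{-n}a)$ exists for all $a\in\TT_x$, and $h(a)-\Lambda_xa=O(\|a\|^2)$ for small $a$. The mapping $\Lambda_x$ is isometric, fixes $0$, and preserves midpoints by \eqref{e mid}, so it is real linear. The same construction for $h^{-1}$ yields its inverse. If $y=\theta_x(a)$, then $\Pi_x(y-x)=a+O(\|a\|^2)$ and $\Delta(y)-\Delta(x)=h(a)+O(\|a\|^2)$. This proves \eqref{e taylor} for every tripotent $y$ close to $x$, whether or not it lies in $B(e,r/2)$.

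Now let $t=\|y-x\|$ and $G=\Delta'(x)-\Delta'(y)$. Take $a\in\TT_x$ with $\|a\|\le t$ and put $z=\theta_x(a)$. Applying \eqref{e taylor} to the pairs $(x,z)$, $(x,y)$ and $(y,z)$ gives $G(z-y)=O(t^2)$. Subtracting the case $a=0$ we obtain $G(z-x)=O(t^2)$, so $Ga=O(t^2)$. Thus $\|G\Pi_x\|=O(t)$. Since also $G(\Id-\Pi_x)=\Delta'(y)(\Pi_x-\Pi_y)=O(t)$, we have \eqref{e lip}.
\end{proof}

The uniformity of $\kappa_r$ allows us to argue by iteration, as in H. Cartan's uniqueness theorem.

\begin{corollary}\label{c unique}
If, in Proposition \ref{p diff}, $E=F$, $e=f$ and $\Lambda_e=\Id$, then $\Delta$ is the identity near $e$.
\end{corollary}

\begin{proof}
Every iterate $\Delta^n$, $n\ge0$, satisfies \eqref{e taylor} and \eqref{e lip} with the same constant, and $(\Delta^n)'(e)=\Pi_e$ by the chain rule. Let $s=d(y,e)<\min\{r/2,1/(12\kappa_r)\}$ and $z=\Delta(y)-y$, so that $\|z\|\le2s$. Then
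$$\|\Delta^{n+1}(y)-\Delta^n(y)-\Pi_ez\|\le3\kappa_rs\|z\|\le\tfrac14\|z\|\qquad(n\ge0).$$
Comparison with the case $n=0$ gives $\|\Delta^{n+1}(y)-\Delta^n(y)-z\|\le\frac12\|z\|$. Summing, $2\ge\|\Delta^N(y)-y\|\ge N\|z\|/2$ for every $N$. So $z=0$.
\end{proof}

\section{Linear isometries between tangent spaces in Cartan factors}\label{s tang}

We now ask how much of the triple product is encoded in the real Banach space $\TT_e$. For a non-zero tripotent $u$ and $y\in E_2(u)$ put $m_u(y)=\max\{\re\varphi(y):\varphi\in\Sigma(u)\}$. This is the one-sided derivative of the norm at $u$ in the direction $y$.

\begin{lemma}\label{l expansion}
If $a\in E_2(u)$ and $b\in E_1(u)$, then, as $t\to0$,
$$\|iu+tb+it^2a\|=1+t^2m_u\big(a+\{b,b,u\}\big)+o(t^2).$$
\end{lemma}

\begin{proof}
After multiplying by $-i$ and renaming $-ib$ as $b$, we have to estimate $\|u+tb+t^2a\|$. With $\delta_b$ formed at $u$, \eqref{e deltab} gives
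$$\exp(-t\delta_b)(u+tb+t^2a)=\big(u+t^2(a+\{b,b,u\})\big)-t^2\{b,u,b\}+O(t^3).$$
The first two terms on the right lie in $E_2(u)$ and $E_0(u)$. They are therefore orthogonal, and the formula follows.
\end{proof}

In the rest of this section $C$ and $D$ are Cartan factors. For orthogonal tripotents $p,q\in C$ we write $C_{pq}=C_1(p)\cap C_1(q)$. This subspace of $C_2(p+q)$ is invariant under $Q(p+q)$, so it is the complex span of $C_{pq}\cap A(p+q)$.

\begin{lemma}\label{l factor}
Let $p,q\in C$ be non-zero orthogonal tripotents.
\begin{enumerate}[$(a)$]
\item $C_{pq}\ne\{0\}$.
\item If $p$ and $q$ are minimal, then $C_{pq}$ is spanned by tripotents $u$ with $Q(u)p=q$ and $Q(u)q=p$.
\item If $p$ is minimal and $0\ne c\in C_1(p)\cap C_0(q)$, then $\{b,c,p\}\ne0$ for some $b\in C_0(p)\cap C_1(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Otherwise $C_2(p)+C_1(p)\subseteq C_0(q)$. By Lemma \ref{l ideal}, the weak$^*$ closure of $I(p)$ would be a non-zero ideal contained in $C_0(q)\neq C$.

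$(b)$ Let $0\ne y\in C_{pq}\cap A(p+q)$. By the Peirce rules $Q(y)q=\lambda p$ and $Q(y)p=\mu q$. In the JB-algebra $A(p+q)$ we thus have $y^2=\lambda p+\mu q$, so $\lambda,\mu\ge0$, and $y^3=\frac12(\lambda+\mu)y$. Hence $\lambda^2p+\mu^2q=y^4=\frac12(\lambda+\mu)y^2$, which forces $\lambda=\mu>0$. Take $u=\lambda^{-1/2}y$.

$(c)$ Choose a minimal tripotent $v\le q$ and, by $(a)$ and $(b)$, an element $u\in C_{pv}\subseteq C_{pq}$ with $\{u,v,u\}=p$. Put $b=\{u,p,c\}\in C_0(p)\cap C_1(q)$. We have $\{p,u,c\}=0$ by the Peirce rules for $q$, and $\{c,c,p\}=\lambda p$ with $\lambda>0$. Applying $L(u,p)$ to the last equality gives
$$\tfrac12\lambda u=\{b,c,p\}+\tfrac12\{c,c,u\}.$$
If $\{b,c,p\}=0$, then $L(c,c)u=\lambda u$. As $L(c,c)v=0$, this leads to the contradiction $\lambda p=L(c,c)\{u,v,u\}=2\lambda p$.
\end{proof}

For a real Banach space $X$, let $\KK(X)$ be the set of bounded operators $K$ such that $\exp(tK)$ is an isometry for all real $t$. By the Lie--Trotter formula it is a real vector space. Studying isometries through their action on such generators is the real form of Lumer's method of hermitian operators. A derivation of $C$ which annihilates $e$ commutes with $\Pi_e$, and so restricts to an element of $\KK(\TT_e)$.

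\begin{lemma}\label{l fixed}
Let $e\in C$ be a non-zero tripotent.
\begin{enumerate}[$(a)$]
\item The extreme points of the unit ball of $\TT_e$ which are annihilated by all derivations annihilating $e$ are exactly $\pm ie$.
\item The only M-projections on $\TT_e$ are $0$ and $\Id$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The points $\pm ie$ are extreme by \eqref{e orth}. Let $x$ be a point as in the statement. It is annihilated by $i(\Id-L(e,e))$, so it is an extreme point of the unit ball of $iA(e)$. Thus $x=i(p-q)$ with orthogonal tripotents $p,q$ whose sum is $e$. If both are non-zero, take $0\ne y\in C_{pq}\cap A(e)$, and note that $y=Q(e)y=2\{p,y,q\}$. The derivation $L(y,p)-L(p,y)$ maps $p$ to $y/2$ and $q$ to $-y/2$. It annihilates $e$ but not $x$, a contradiction.

$(b)$ Let $P$ be an M-projection and $K\in\KK(\TT_e)$. The M-projections $\exp(tK)P\exp(-tK)$ depend continuously on $t$ and commute by (F5). Distinct commuting projections are at distance at least $1$, so $PK=KP$. By $(a)$, the isometry $2P-\Id$ maps $ie$ to $\pm ie$. Replacing $P$ by $\Id-P$ if necessary, we have $P(ie)=0$. Then $\|ie\pm Px\|\le1$ whenever $\|x\|\le1$, and \eqref{e orth} gives $P=0$.
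\end{proof}

In a Hilbert space the direction $ie$ is metrically indistinguishable from the other tangent directions. The key point is that this happens in no other factor.

\begin{proposition}\label{p rigid}
If $C$ is not a Hilbert space and $e\in C$ is a non-zero tripotent, then $K(ie)=0$ for every $K\in\KK(\TT_e)$.
\end{proposition}

\begin{proof}
If $u\in\TT_e$ is a non-zero tripotent and $\varphi\in\Sigma(u)$, the function $\re\varphi(\exp(tK)u)$ has a maximum at $t=0$. Hence, for all $K\in\KK(\TT_e)$,
\begin{equation}\label{e first order}
P_2(u)Ku\in iA(u).
\end{equation}
Taking $u=ie$ shows that $w=K(ie)$ belongs to $C_1(e)$. The automorphism $\exp(2\pi iL(e,e))$ restricts to the isometry $\sigma=P_2(e)-P_1(e)$ of $\TT_e$. Replacing $K$ by $\frac12(K-\sigma K\sigma)$, which does not change $w$, we may assume that $K$ maps $iA(e)$ into $C_1(e)$, and that $Kb=i\alpha(b)$ for $b\in C_1(e)$, where $\alpha:C_1(e)\to A(e)$ is real linear.\smallskip

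Let $s$ be a symmetry in $A(e)$; it has the same Peirce spaces as $e$. Put $c=K(is)$, and let $b\in C_1(e)$ be such that $k=\{b,b,s\}\in A(e)$. The element $x_t=is+tb-it^2k$ lies in $\TT_e$ and has norm $1+o(t^2)$ by Lemma \ref{l expansion}. For fixed real $\tau$ the same is therefore true of
$$\exp(t\tau K)x_t=is+t(b+\tau c)+it^2\big(-k+\tau\alpha(b)+\tfrac12\tau^2\alpha(c)\big)+O(t^3).$$
A second application of Lemma \ref{l expansion} gives
$$m_s\Big(\tau\big(\alpha(b)+\{b,c,s\}+\{c,b,s\}\big)+\tau^2\big(\tfrac12\alpha(c)+\{c,c,s\}\big)\Big)=0.$$
Divide by $|\tau|$ and let $\tau\to0$ from both sides. In view of (F1), we obtain
\begin{equation}\label{e second order}
\alpha(b)+2\{b,K(is),s\}\in iA(s)\qquad\hbox{whenever }\{b,b,s\}\in A(e).
\end{equation}
For $s=e$ every $b$ is allowed, and so
\begin{equation}\label{e alpha}
\alpha(b)=-\{b,w,e\}-\{w,b,e\}\qquad(b\in C_1(e)).
\end{equation}

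\emph{Case 1: $e$ is not minimal.} Take a minimal tripotent $p\le e$, and put $q=e-p\neq 0$, $s=p-q$, $c=K(is)$, $c_p=P_1(p)c$ and $w_p=P_1(p)w$.

For $b\in C_1(p)\cap C_0(q)$ we have $\{b,b,s\}=\{b,b,e\}\in A(e)$. Evaluating \eqref{e second order} and \eqref{e alpha} at $\varphi\in\Sigma(p)\subseteq\Sigma(s)\cap\Sigma(e)$ gives
$$2\re\varphi\{b,c_p,p\}=-\varphi(\alpha(b))=2\re\varphi\{b,w_p,p\}.$$
The choice $b=c_p-w_p$ shows that $c_p=w_p$.

For $b\in C_0(p)\cap C_1(q)$ we have $\{b,b,s\}=-\{b,b,e\}\in A(e)$, so \eqref{e second order} applies again. On $C_2(e)$ the projection $P_1(p)$ has range $C_{pq}$ and commutes with $Q(e)$ and $Q(s)$, and $Q(s)=-Q(e)$ on $C_{pq}$. Thus $P_1(p)$ maps both $A(e)$ and $iA(s)$ into $A(e)$. It follows that
$$\{b,c_p,p\}=P_1(p)\{b,c,s\}\in A(e).$$
The same holds with $ib$ in place of $b$, so $\{b,c_p,p\}=0$. Lemma \ref{l factor}$(c)$ now gives $w_p=c_p=0$, that is, $w\perp p$. As $e$ is a weak$^*$ sum of such tripotents $p$, we get $w\in C_0(e)\cap C_1(e)=\{0\}$.\smallskip

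\emph{Case 2: $e$ is minimal.} By (F4) there are minimal tripotents $q\perp e$. Fix one, and let $u\in C_{eq}$ be a tripotent with $Q(u)e=\pm q$. Then $Ku=i\lambda e$ with $\lambda$ real, and $e\in C_2(u)$ if $u$ is one of the tripotents of Lemma \ref{l factor}$(b)$ or $i$ times one of them. For these $u$, \eqref{e first order} gives $-i\lambda e=Q(u)(i\lambda e)=\mp i\lambda q$, so $\lambda=0$. They span $C_{eq}$ over $\mathbb R$, and therefore $\alpha$ vanishes on $C_{eq}$. For $b=P_1(q)w\in C_{eq}$, \eqref{e alpha} and the Peirce rules for $q$ give $0=\alpha(b)=-2\{b,b,e\}$. Hence $b=0$ and $w\perp q$. Since $q$ was arbitrary, (F3) and (F4) show that $w\perp C_0(e)$. By Lemma \ref{l factor}$(c)$ this is only possible if $w=0$.
\end{proof}

The \emph{conjugate} of $D$ has the same norm and triple product as $D$, and the conjugate scalar multiplication. Passing to it does not change tripotents, Peirce spaces or tangent spaces, regarded as sets or as real Banach spaces.

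\begin{proposition}\label{p tangent}
Let $e\in C$ and $f\in D$ be non-zero tripotents, where $C$ and $D$ are not both Hilbert spaces, and let $\Lambda:\TT_e\to\TT_f$ be a surjective real linear isometry. Then $\Lambda(C_1(e))=D_1(f)$. Moreover, after replacing $D$ by its conjugate if necessary, there is a Jordan $^*$-isomorphism $\Phi:C_2(e)\to D_2(f)$ which agrees with $\Lambda$ on $iA(e)$ and satisfies
\begin{equation}\label{e real Levi}
\Phi\{b,b,e\}=\{\Lambda b,\Lambda b,f\}\qquad(b\in C_1(e)).
\end{equation}
\end{proposition}

\begin{proof}
If $C$ is not a Hilbert space, Proposition \ref{p rigid} shows that the extreme point $\Lambda(ie)$ is annihilated by $\Lambda\KK(\TT_e)\Lambda^{-1}=\KK(\TT_f)$. So $\Lambda(ie)=\pm if$ by Lemma \ref{l fixed}$(a)$. If $D$ is not a Hilbert space we reach the same conclusion using $\Lambda^{-1}$. Conjugating $D$ if necessary, we have $\Lambda(ie)=if$.

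By the Hahn--Banach theorem, the norm-one functionals on $\TT_e$ with value $1$ at $ie$ are the restrictions of $\im\varphi$, $\varphi\in\Sigma(e)$. Their common kernel is $C_1(e)$. Hence $\Lambda(C_1(e))=D_1(f)$. Since $P_2(e)$ is contractive, $\TT_e/C_1(e)=iA(e)$ isometrically, and likewise for $f$. Thus $i\Phi(h)=P_2(f)\Lambda(ih)$ defines a unital surjective linear isometry $A(e)\to A(f)$. By (F2) it complexifies to a Jordan $^*$-isomorphism $\Phi$. If $s\in A(e)$ is a symmetry, (F1) applied to the tripotent $i\Phi(s)$ gives $P_1(f)\Lambda(is)=0$. The symmetries span a dense subspace of the JBW-algebra $A(e)$, so $\Lambda=\Phi$ on $iA(e)$.

Finally, $\Lambda(ie+tb+it^2h)=if+t\Lambda b+it^2\Phi h$, and Lemma \ref{l expansion} yields
$$m_e\big(h+\{b,b,e\}\big)=m_e\big(h+\Phi^{-1}\{\Lambda b,\Lambda b,f\}\big)\qquad(h\in A(e)).$$
Choosing $h$ so that either argument vanishes, we see that the self-adjoint element $k=\{b,b,e\}-\Phi^{-1}\{\Lambda b,\Lambda b,f\}$ satisfies $m_e(k)=m_e(-k)=0$. So $k=0$.
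\end{proof}

\section{Surjective isometries between open sets of tripotents}\label{s main}

Let $e\in\Tri(E)$. By separate weak$^*$ continuity, $\Pi_e^{**}$ is the projection $\Pi_e$ of $E^{**}$, and so $\TT_e(E)^{**}=\TT_e(E^{**})$. For a Cartan factor $C$ in the decomposition (F4) we write $x_C=\pi_Cx$. The projection $\pi_C$ restricts to an M-projection of $\TT_e(E^{**})$ with range $\TT_{e_C}(C)$. Let $\mathcal C(e)$ be the set of those $C$ for which $e_C\ne0$.

\begin{lemma}\label{l split}
Let $\Lambda:\TT_e(E)\to\TT_f(F)$ be a surjective real linear isometry. There is a bijection $\mathcal C(e)\to\mathcal C(f)$ such that $\Lambda^{**}\pi_C=\pi_D\Lambda^{**}$ whenever $D$ corresponds to $C$.
\end{lemma}

\begin{proof}
Let $C\in\mathcal C(e)$, take a minimal tripotent $p\le e_C$, and define $\varphi\in E^*$ by $P_2(p)x=\varphi(x)p$. The functional $\omega=\im\varphi|_{\TT_e(E)}$ has value $1$ at $ip\in\TT_e(E)^{**}$. By the Hahn--Banach theorem and (F1) it is the only element of the dual unit ball with this property, so it is an extreme point of that ball. Hence $\omega\Lambda^{-1}$ is extreme as well. By the Krein--Milman theorem it is the restriction of $\re\psi$ for an extreme point $\psi$ of the unit ball of $F^*$. Choose a factor $D$ with $\psi=\psi\pi_D$. Then $\pi_D\Lambda^{**}(ip)\ne0$. Thus $D\in\mathcal C(f)$, and the M-projections $\pi_D$ and $\Lambda^{**}\pi_C(\Lambda^{**})^{-1}$ of $\TT_f(F^{**})$ have non-zero product. Both are minimal by Lemma \ref{l fixed}$(b)$, so they coincide by (F5). The same argument for $\Lambda^{-1}$ shows that $C\mapsto D$ is bijective.
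\end{proof}

Proposition \ref{p tangent} recovers only the self-adjoint part of $\{b,c,e\}$. The missing part is, up to a factor, the Levi form of $\Tri(E)$ regarded as a CR manifold (cf. \cite{KZ}). We recover it from the behaviour of the isometry along short paths.

\begin{proposition}\label{p jet}
In the situation of Proposition \ref{p diff}, there is a surjective real linear isometry $T:I(e)\to I(f)$ with $Te=f$ and $T|_{\TT_e}=\Lambda_e$.
\end{proposition}

\begin{proof}
We may assume that $e\neq0$. Fix $C\in\mathcal C(e)$, let $D$ correspond to it under $\Lambda_e$, and let $\Lambda:\TT_{e_C}(C)\to\TT_{f_D}(D)$ be the restriction of $\Lambda_e^{**}$. We claim that
\begin{equation}\label{e claim}
\begin{gathered}
\Lambda\hbox{ extends to a surjective real linear isometry}\\
T_C:I(e_C)\to I(f_D)\hbox{ with }T_Ce_C=f_D,
\end{gathered}
\end{equation}
the ideals being taken in $C$ and $D$. If both factors are Hilbert spaces this is clear, because the tangent spaces are the real orthogonal complements of the unit vectors $e_C$ and $f_D$. In Steps 1--3 we treat the remaining case. We conjugate $D$ if necessary and take $\Phi$ as in Proposition \ref{p tangent}.\smallskip

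\emph{Step 1.} Let $x\in B(e,r/2)$ satisfy $\|x-e\|<1$ and $\|\Delta'(x)-\Delta'(e)\|<1$. Then $C\in\mathcal C(x)$, and $\Delta'(x)^{**}$ maps $C$ into the factor corresponding to $C$ under $\Lambda_x$. That factor is $D$, because $\pi_D\Delta'(x)^{**}(ie_C)$ is at distance less than $1$ from the unit vector $\Lambda(ie_C)$. By Proposition \ref{p tangent} and \eqref{e lip}, for all $x$ near $e$,
\begin{equation}\label{e horizontal}
\pi_D\Delta'(x)\big(E_1(x)\big)\subseteq D_1\big(\Delta(x)_D\big).
\end{equation}

\emph{Step 2.} For a tripotent $u$ in a JB$^*$-triple $Z$ and $b,c\in Z_1(u)$, put $[b,c]_u=\{b,c,u\}-\{c,b,u\}\in iA(u)$. We shall prove that
\begin{equation}\label{e Levi}
\Lambda[b,c]_{e_C}=[\Lambda b,\Lambda c]_{f_D}\qquad(b,c\in C_1(e_C)).
\end{equation}

We begin with a computation in $Z$. Put $b_1=b$, $b_2=c$, $b_3=-b-c$, and let $\sigma:[0,3]\to Z_1(u)$ be the closed polygon with $\sigma(0)=0$ and $\sigma'=b_k$ on $(k-1,k)$. Suppose that, for small $t>0$, $\eta_t:[0,3]\to\Tri(Z)$ is a piecewise $C^1$ path such that, uniformly on $[0,3]$,
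\begin{equation}\label{e paths}
\eta_t(0)=u,\qquad\eta_t'\in Z_1(\eta_t),\qquad\eta_t'=t\sigma'+O(t^2).
\end{equation}
Then $\eta_t=u+t\sigma+O(t^2)$, and
$$0=\{\eta_t,\eta_t',\eta_t\}=Q(u)\eta_t'+2t^2\{\sigma,\sigma',u\}+O(t^3).$$
Since $\int_0^3\{\sigma,\sigma',u\}=\frac12[b,c]_u$, integrating and applying $Q(u)$ gives
\begin{equation}\label{e area}
P_2(u)(\eta_t(3)-u)=t^2[b,c]_u+O(t^3).
\end{equation}

Now take $b,c\in E_1(e)$ and define
$$\gamma_t(\tau)=\exp(t\delta_{b_1})\cdots\exp(t\delta_{b_{k-1}})\exp\big(t(\tau-k+1)\delta_{b_k}\big)e\qquad(k-1\le\tau\le k).$$
If $g$ is the automorphism applied to $e$ in this formula, then $\gamma_t'(\tau)=t\,g(b_k)\in E_1(g(e))$. So $\gamma_t$ satisfies \eqref{e paths} for $e,b,c$. By \eqref{e taylor}, \eqref{e lip} and \eqref{e horizontal}, the path $\eta_t=\pi_D\Delta\gamma_t$ satisfies \eqref{e paths} for $f_D,\Lambda b_C,\Lambda c_C$. As $\gamma_t(3)-e=O(t^2)$, \eqref{e taylor} also gives
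$$\eta_t(3)-f_D=\Lambda\pi_C\Pi_e(\gamma_t(3)-e)+O(t^4).$$
Apply $P_2(f_D)$, noting that $P_2(f_D)\Lambda=\Lambda P_2(e_C)$ by Proposition \ref{p tangent}, and use \eqref{e area} on both sides. The coefficients of $t^2$ give \eqref{e Levi} for $b_C,c_C$. The general case follows, one variable at a time, because $\pi_C(E_1(e))$ is weak$^*$ dense in $C_1(e_C)$ and $\Lambda$ is weak$^*$ continuous.\smallskip

\emph{Step 3.} Adding \eqref{e Levi} to the polarized form of \eqref{e real Levi}, we obtain
$$\Phi\{b,c,e_C\}=\{\Lambda b,\Lambda c,f_D\}\qquad(b,c\in C_1(e_C)).$$
Hence $z=\Lambda(ib)-i\Lambda b$ satisfies $\{z,D_1(f_D),f_D\}=\{0\}$, and $z=0$ by (F1). So $\Lambda:C_1(e_C)\to D_1(f_D)$ is complex linear, and by (F2) it is a triple isomorphism.

Let $p\le e_C$ be a tripotent and $b\in C_1(e_C)$. The Peirce rules give $P_2(p)\{b,b,e_C\}=\{P_1(p)b,P_1(p)b,p\}$. Thus $b\perp p$ if and only if $P_2(p)\{b,b,e_C\}=0$, which by \eqref{e real Levi} holds if and only if $\Lambda b\perp\Phi p$. Using this for $p$ and for $e_C-p$, we get $\Lambda P_1(p)b=P_1(\Phi p)\Lambda b$. Since $P_1(p)b=2\{p,e_C,b\}$, this is the identity
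$$\Lambda\{a,e_C,b\}=\{\Phi a,f_D,\Lambda b\}$$
for $a=p$. Projections span a dense subspace of $C_2(e_C)$, so it holds for all $a\in C_2(e_C)$. Proposition \ref{p algebraic} now proves \eqref{e claim}.\smallskip

\emph{Step 4.} By Lemma \ref{l ideal}, each $\pi_C$ maps $I(e)$ into $I(e_C)$, which is $\{0\}$ unless $C\in\mathcal C(e)$. So by (F4) the mapping $\pi=(\pi_C)_{C\in\mathcal C(e)}$ is an isometric triple homomorphism of $I(e)$ into the $\ell_\infty$-sum of the $I(e_C)$. Define $\pi'$ on $I(f)$ in the same way, and let $R=\bigoplus_CT_C$. Then $R\pi e=\pi'f$ and $R\pi a=\pi'\Lambda_ea$ for $a\in\TT_e$. By (F2) it follows that $R\pi\langle a,e\rangle=\pi'\langle\Lambda_ea,f\rangle$. The last assertion of Lemma \ref{l ideal} shows that $R\pi(I(e))=\pi'(I(f))$, and we take $T=(\pi')^{-1}R\pi$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t main}
Let $E$ and $F$ be JB$^*$-triples, let $\OO$ be a connected open subset of $\Tri(E)$, and let $e\in\OO$. Let $\Delta$ be an isometry of $\OO$ onto an open subset of $\Tri(F)$ or, more generally, a local homeomorphism $\OO\to\Tri(F)$ which preserves lengths of paths. Then $\Delta$ is the restriction of a unique surjective real linear isometry $T:I(e)\to I(\Delta(e))$.
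\end{theorem}

\begin{proof}
Let $x\in\OO$. Then $\Delta$ maps an open neighbourhood $U$ of $x$ homeomorphically onto an open set $V\subseteq\Tri(F)$. Choose $r>0$ with $B(x,3r)\subseteq U$ and $B(\Delta(x),3r)\subseteq V$. Paths of length less than $2r$ starting in $B(x,r)$ or $B(\Delta(x),r)$ stay in $U$ or $V$, respectively. Therefore $\Delta$ maps $B(x,r)$ onto $B(\Delta(x),r)$ and preserves $d$ there.

Let $T_x:I(x)\to I(\Delta(x))$ be given by Proposition \ref{p jet}. It preserves tripotents in both directions, so it maps $\Tri_x(E)$ onto $\Tri_{\Delta(x)}(F)$ and preserves $d$. Corollary \ref{c unique}, applied to $T_x^{-1}\Delta$ on $B(x,r)$, shows that $\Delta=T_x$ near $x$.

By Lemma \ref{l ideal} we have $I(x)=I(e)$, and two continuous real linear maps on $I(e)$ which agree on a non-empty open subset of $\OO$ are equal. So $x\mapsto T_x$ is locally constant, hence constant, and the extension is unique.
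\end{proof}

The unitaries of a unital JB$^*$-algebra are its unitary tripotents, and we obtain a local version of the theorem of \cite{CEHMP}.

\begin{corollary}\label{c unitary}
Let $M$ and $N$ be unital JB$^*$-algebras. Every surjective isometry between non-empty connected open subsets of $\UU(M)$ and $\UU(N)$ extends uniquely to a surjective real linear isometry from $M$ onto $N$. \qed
\end{corollary}

\subsection{Extensibility of isometries defined on disconnected sets}\label{ss ext}

Let $r(x)\in E^{**}$ denote the range tripotent of $x\in E$, that is, the smallest tripotent $u$ such that $x$ is positive in $(E^{**})_2(u)$. Let $E_q^{-1}$ be the set of those $x$ for which $r(x)$ is a complete tripotent of $E$ and $x$ is invertible in $E_2(r(x))$. By \cite[Corollary 2.4 and Theorem 3.1]{JPST}, this set contains the open ball of radius $1$ about each complete tripotent, and for $x\in E_q^{-1}$ the least point of the (non-negative) triple spectrum of $x$ equals $\operatorname{dist}(x,E\setminus E_q^{-1})$. The following consequence should be compared with \cite{B} for C$^*$-algebras and with \cite{CEHMP} for unitaries.

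\begin{lemma}\label{l distance two}
If $e\in\Ext(E)$ and $\|x-e\|<1$, then $r(x)\in\Tri_e(E)$. Consequently, points in different components of $\Ext(E)$ are at distance $2$.
\end{lemma}

\begin{proof}
The triple spectra of the points of the segment $[e,x]$ lie in $[1-\|x-e\|,2]$. On that interval the constant function $1$ is a uniform limit of odd polynomials. By the triple functional calculus, $r$ is continuous on $[e,x]$, which proves the first statement. If $u,v\in\Ext(E)$ and $\|u-v\|<2$, then $r(\frac12(u+v))$ lies in the components of both $u$ and $v$.
\end{proof}

\begin{theorem}\label{t extreme}
Let $E$ and $F$ be JB$^*$-triples with $\Ext(E)\ne\emptyset$. A bijection $\Delta:\Ext(E)\to\Ext(F)$ is an isometry if and only if, on each component $S$ of $\Ext(E)$, it agrees with a surjective real linear isometry $T_S:E\to F$. In this case $\Delta$ extends to a real linear isometry on $E$ if and only if all the $T_S$ coincide. In particular, $E$ and $F$ are isometrically isomorphic as real Banach spaces if and only if $\Ext(E)$ and $\Ext(F)$ are isometric.
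\end{theorem}

\begin{proof}
A surjective isometry maps components onto components, and a complete tripotent generates the whole triple as an ideal. So Theorem \ref{t main} provides the maps $T_S$. Conversely, each $T_S$ maps $\Ext(E)$ isometrically onto $\Ext(F)$. Hence a bijection of the stated form maps distinct components isometrically onto distinct components, and it is an isometry by Lemma \ref{l distance two}. The remaining assertions follow because every $S$ has dense real span in $E$.
\end{proof}

In a JBW$^*$-triple, the non-complete tripotents force the extensions coming from different components to agree.

\begin{theorem}\label{t JBW}
Let $E$ and $F$ be JBW$^*$-triples. Every surjective isometry $\Delta:\Tri(E)\to\Tri(F)$ extends uniquely to a surjective real linear isometry from $E$ onto $F$.
\end{theorem}

\begin{proof}
By Theorem \ref{t main}, $\Delta$ agrees with a real linear map on each component. In particular $\Delta(0)=0$ and $\Delta(-u)=-\Delta(u)$. By \eqref{e orth}, two tripotents $u,v$ are orthogonal if and only if $\|u\pm v\|\le1$. Thus $\Delta$ preserves orthogonality in both directions. It also preserves completeness, since in a JBW$^*$-triple a tripotent is complete exactly when no non-zero tripotent is orthogonal to it. For each complete $e$ we therefore have a surjective real linear isometry $T_e:E\to F$ which agrees with $\Delta$ on $\Tri_e(E)$. It suffices to show that $\Delta(u)=T_eu$ for $u\le e$, and that $T_e$ does not depend on $e$.\smallskip

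\emph{Step 1: $\Delta(u)=T_eu$ for $u\le e$.} We may assume that $u$ and $v=e-u$ are non-zero. The tripotent $z=T_e^{-1}\Delta(u)$ satisfies
\begin{equation}\label{e same distances}
\|z-x\|=\|u-x\|\qquad(x\in\Tri_e(E)).
\end{equation}
Taking $x=u\pm v$ and using \eqref{e orth}, we get $z-u\perp v$, and so $z\perp v$.

Let $0\ne p\le u$, $q=u-p$ and $\lambda=\exp(i\pi/3)$. Taking $x=-p+q+v$ and $x=\lambda p+\bar\lambda q+v$ in \eqref{e same distances} gives
$$\|z+p-q\|=2,\qquad\|z-\lambda p-\bar\lambda q\|\le1 .$$
Choose a norm-one functional $\varphi$ with $\varphi(z)=\varphi(p-q)=1$. By (F1), $t=\varphi(p)\in[0,1]$ and $\varphi(q)=t-1$. Then
$$1\ge|\varphi(z-\lambda p-\bar\lambda q)|^2=|1-t+\bar\lambda|^2=(\tfrac32-t)^2+\tfrac34,$$
so $t=1$. Thus for every non-zero $p\le u$ there is $\varphi\in\Sigma(p)$ with $\varphi(z)=1$.

Let $k$ be the self-adjoint part of $P_2(u)z$ in the JBW$^*$-algebra $E_2(u)$. If $k\ne u$, then $k$ has a non-zero spectral projection $p$ with $P_2(p)k\le(1-\varepsilon)p$ for some $\varepsilon>0$. This gives $\re\varphi(z)=\varphi(k)\le1-\varepsilon$ for all $\varphi\in\Sigma(p)$, a contradiction. So $k=u$. Since $\|z\|\le 1$, it follows that $\varphi(z)=1$ for all $\varphi\in\Sigma(u)$, that is, $P_2(u)z=u$. By (F1), $z-u\perp u$. Therefore $z-u\in E_0(e)=\{0\}$.\smallskip

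\emph{Step 2: $T_{e_1}=T_{e_2}$ for complete $e_1,e_2$.} Let $\mathcal F$ be the set of tripotents lying below some element of $\Tri_{e_1}(E)$ and below some element of $\Tri_{e_2}(E)$. It is $\Inn(E)$-invariant, so its closed real span $J$ is an ideal by Lemma \ref{l ideal}. By Step 1, $R=T_{e_2}^{-1}T_{e_1}$ is the identity on $J$. For $u\in\mathcal F$ and $x\in E$ we have $\langle u,x\rangle\in J$, so $\langle u,x\rangle=R\langle u,x\rangle=\langle u,Rx\rangle$. The kernel of $\langle u,\cdot\rangle$ is $E_0(u)$. Hence $Rx-x$ belongs to the annihilator $W$ of $J$, which is a weak$^*$ closed ideal and an $\ell_\infty$-summand of $E$.

Suppose that $W\ne\{0\}$, and let $v_1,v_2\in\Ext(W)$ be the projections of $e_1,e_2$ onto $W$. We shall find a non-zero tripotent lying below elements of both $\Tri_{v_1}(W)$ and $\Tri_{v_2}(W)$. It will belong to $\mathcal F\cap W=\{0\}$, and this contradiction will finish the proof.

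If $\|v_1+v_2\|<2$, then $v_1$, $-v_2$ and $v_2$ lie in one component by Lemma \ref{l distance two}, and we take $v_1$. Otherwise $m=\frac12(v_1+v_2)$ has norm $1$. Its spectral tripotents $u_n\in W$ for the intervals $[1-\frac1n,1]$, $n\geq 2$, are non-zero, and $\|P_2(u_n)m-u_n\|\le\frac1n$. In the JB$^*$-triple $\ell_\infty(W)/c_0(W)$, which contains $W$ as constant sequences, the class $u$ of $(u_n)$ is a tripotent with $P_2(u)m=u$. As $u$ is an extreme point of the unit ball of its Peirce $2$-space, $P_2(u)v_j=u$ for $j=1,2$, and then $P_1(u)v_j=0$ by (F1). So, for large $n$, the elements $x_j=u_n+P_0(u_n)v_j$ satisfy $\|x_j-v_j\|<1$. By Lemma \ref{l distance two}, $u_n\le r(x_j)\in\Tri_{v_j}(W)$ for $j=1,2$, as required.
\end{proof}

\begin{corollary}
Every surjective isometry between the sets of partial isometries of two von Neumann algebras extends to a surjective real linear isometry between the algebras. \qed
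\end{corollary}

We finish by showing that the remaining hypotheses are needed.

\begin{remark}\label{r sharp}
Let $\mathbb T$ be the unit circle.
\begin{enumerate}[$(a)$]
\item The non-zero tripotents of $C(\mathbb T)$ are its unitaries. Changing the sign of those with odd winding number, and fixing all other tripotents, gives a surjective isometry of $\Tri(C(\mathbb T))$. By Theorem \ref{t extreme} it does not extend to a real linear isometry (this phenomenon was observed in \cite{HM}). Thus connectedness cannot be omitted in Theorem \ref{t main}, and Theorem \ref{t JBW} fails for general JB$^*$-triples.
\item For every JB$^*$-triple $G$, the circle $\mathbb T\times\{0\}$ is a component of $\Tri(\mathbb C\oplus_\infty G)$. So a component carries no information beyond the ideal it generates.
\item The isometry $\lambda\mapsto(\lambda,1)$ from $\mathbb T$ into $\Tri(\mathbb C\oplus_\infty\mathbb C)$ has no real linear extension, so the image in Theorem \ref{t main} must be assumed open. This image is a component of the unitary group of the real C$^*$-algebra $\mathbb C\oplus_\infty\mathbb R$. Hence the theorem does not hold as stated for real JB$^*$-triples.
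\end{enumerate}
\end{remark}

\end{document}
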